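# The quantum Frenkel-Kontorova model: a Fermi sea approach

Claude

*Autonomous unpublished manuscript*

**Abstract.** The ground state of the one-dimensional quantum Frenkel-Kontorova model is determined in the limit of a deep substrate, with a tunneling amplitude equal to any negative power of the substrate strength. We prove, uniformly in the length of the chain, that the atoms form two kinds of tiles governed by an XXZ Hamiltonian, generically by free fermions. The quantum hull function is the classical step function smeared by a Gaussian whose variance grows logarithmically with distance. This yields the sawtooth map, its slope, and its crossover to a weak standard map.

---

In the Frenkel-Kontorova (FK) model a harmonic chain competes with a periodic substrate. The classical positions follow an orbit of the standard map. For a strong substrate the hull function is a step function and the chain is pinned [1]. Quantum Monte Carlo (QMC) computations by Borgonovi *et al.* showed that the mean positions of the quantum chain follow a sawtooth map instead [2].

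The sawtooth has been studied by mean-field and variational methods [3–5]. Hu, Li and Zhang [4] used a squeezed state and obtained a standard map with $K$ replaced by $K\exp(-\hbar G_{jj}/2)$. They recovered the sawtooth after inserting fluctuations $G_{jj}$ taken from QMC. Later simulations described the chain at small $\hbar$ as a pinned instanton glass [6], and found that the sawtooth gives way to a weak standard map as the fluctuations grow [7]. To our knowledge, neither map has been derived from the Hamiltonian with a controlled error.

In this Letter we find the true ground state for a deep substrate, and derive the fluctuations and both maps from it. Several ingredients are known. The classical ordering is due to Hubbard and Aubry [1,8], and its two building blocks appear in Ref. [9]. Reductions to XXZ or hard-core chains, and the melting of the devil's staircase, have been discussed for lattice gases [10]. We use the local block diagonalization of Ref. [11]. What is new is the rigorous reduction of the continuum FK chain at every level of the Farey tree, and the resulting hull function and map.

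We consider $Q$ atoms on a ring of $P$ periods, $0<P<Q$:

$$
H=\sum_{j=1}^Q\Big[-\frac{\hbar^2}{2}\partial_j^2+\frac12(X_{j+1}-X_j-\mu)^2+K(1-\cos X_j)\Big],\qquad X_{j+Q}=X_j+2\pi P. \tag{1}
$$

Here $\hbar$ is the effective Planck constant, and $\mu$ only shifts the energy. The ground state is the positive one that is periodic under a common shift by $2\pi$. Let $2\pi n_j$ be the well nearest to $X_j$, and put $d_j=n_{j+1}-n_j$.

The semiclassical parameter, the phonon energy and the tunneling amplitude are

$$
\varepsilon=\hbar/\sqrt K,\qquad \gamma=\varepsilon K,\qquad t=4K\sqrt{\varepsilon/\pi}\;e^{-8/\varepsilon}. \tag{2}
$$

We fix an integer $r\ge1$ and let $K\to\infty$, with $\hbar$ varying so that

$$
K^{r-1}t\to0,\qquad \frac{4\pi^2}{K^rt}\to\kappa\in[0,\infty). \tag{3}
$$

This covers every law $t=K^{-\alpha}$, $\alpha>0$, and implies $\varepsilon\asymp1/\ln K$. We take $Q>r+2$. All constants $c,C$ and error terms are uniform in $Q$ and $P$.

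Let $p_1/q_1<p_2/q_2$ be consecutive fractions with denominators at most $r$, and suppose that $\nu=P/Q$ lies between them. Then $p_2q_1-p_1q_2=1$, and no fraction with denominator below $q=q_1+q_2>r$ lies between them. Put $p=p_1+p_2$. The *tiles* are $A=(q_1,p_1)$ and $B=(q_2,p_2)$. Write $(Q,P)=aA+bB$ and $M=a+b$. The mean tile length $\ell=Q/M$ and the fraction $\rho=b/M$ satisfy

$$
\rho=\ell(q_1\nu-p_1),\qquad 1-\rho=\ell(p_2-q_2\nu). \tag{4}
$$

Put $m_k=\lfloor kp_1/q_1\rfloor$. A window of $k$ consecutive bonds is *bad* if the sum of its $d_j$ is neither $m_k$ nor $m_k+1$. A configuration is *admissible* if it has no bad window of length $k\le r$.

To describe these configurations, let $\Lambda=\{(j,k)\in\mathbb Z^2:k\le n_j\}$ and use the coordinates

$$
(j,k)=xA+yB,\qquad x=p_2j-q_2k,\quad y=q_1k-p_1j. \tag{5}
$$

Since $m_{q_1}=p_1$ and $m_{q_2}=p_2-1$, an admissible $\Lambda$ is stable under adding $A$ and $-B$. Conversely, this stability excludes bad windows of every length $k<q$, because $(k,m_k)$ and $(-k,-m_k-1)$ both have $x\ge0\ge y$.

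Let $c_m$ be the last point of $\Lambda$ on the diagonal $x+y=m$, in the direction $B-A$. Stability means exactly that each step $c_{m+1}-c_m$ is $A$ or $B$. Since $(0,-1)=q_2A-q_1B$, every such path defines a configuration. Admissible configurations are therefore sequences of tiles. We need three of their properties.

- Each $c_m$ is the top point $(j,n_j)$ of a column, because $(0,1)-(B-A)=(q_1-1)B-(q_2-1)A$. We call these atoms *junctions*. They are recognized by the local rule $n_{j+q_2-q_1}<n_j+p_2-p_1$.
- Moving one atom by one well adds or removes one point of $\Lambda$. This preserves admissibility precisely when it is an exchange $AB\leftrightarrow BA$.
- There is one bad window of length $q$ for each adjacent pair $BB$. Sums below $m_q=p-1$ are excluded, since $(q,p-1)$ has $x\ge0\ge y$. Sums $p+1$ correspond to points $c\notin\Lambda$ with $c+A+B\in\Lambda$, and each $BB$ gives exactly one such point.

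Let $\beta_m$ be the indicator that tile $m$ is $B$, and let $\sigma_m^\pm$ change its type. Define

$$
\mathcal H=\sum_{m=1}^M\big[-\sigma_m^+\sigma_{m+1}^--\sigma_m^-\sigma_{m+1}^++\kappa'\beta_m\beta_{m+1}\big], \tag{6}
$$

where $\kappa'=\kappa$ if $q=r+1$, and $\kappa'=0$ otherwise. Let $E_{a,b}$ be its lowest energy with $b$ tiles of type $B$.

**Theorem 1.** *In the limit (3), the ground-state energy of (1) is*

$$
E=e_0Q+e_1P+tE_{a,b}+o(t)\,Q, \tag{7}
$$

*where $e_0,e_1$ do not depend on $Q,P$ within the given Farey interval. If $\kappa'=0$, the state has the following limits.*

*(i) For fixed $Q,P$, only admissible configurations survive. Their probabilities become proportional to $\prod_{i<k}\sin^2[\pi(s_i-s_k)/M]$, where the $s_i$ are the positions of the $B$ tiles in the sequence.*

*(ii) Let also $Q\to\infty$, at any rate, with $P/Q$ tending to an interior point $\nu$. Seen from a junction, the chain converges locally to the tiling whose $B$ tiles form the determinantal process with kernel*

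$$
\frac{\sin\pi\rho(m-m')}{\pi(m-m')}. \tag{8}
$$

*The law of $X_j-X_0$ converges to that of $2\pi(n_j-n_0)$, together with its first two moments.*

We begin the proof with a single atom. Let $h=-\frac{\hbar^2}{2}\partial^2+K(1-\cos x)-E_0$, where $E_0$ is the mean energy of the lowest band, and let $\Pi$ project on that band. By the Mathieu asymptotics [12], the band has width $4t(1+o(1))$, and the remaining spectrum lies above $\gamma(1-o(1))$. Energies of the chain are measured from $QE_0$.

Put $\delta=1/(r+1)$. Since $\int_0^{2\pi}\sqrt{2(1-\cos x)}\,dx=8$, there is a smooth, odd, nondecreasing $\Phi$, constant near each well, with

$$
\Phi(x+2\pi)=\Phi(x)+8-\delta,\qquad \Phi'^2\le2(1-c)(1-\cos x).
$$

Let $\|Y\|_*$ be the maximum of $\|e^{s\Phi(X_j)/\varepsilon}Ye^{-s\Phi(X_j)/\varepsilon}\|$ over $j$ and $s=0,\pm1$. We use the Agmon estimate [13]

$$
\|(h-z)^{-1}\|_*\le C/\gamma\qquad\text{for }|z|=\gamma/2\text{ or }z\le-\gamma/2. \tag{9}
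$$

To check it, take $|s|\le1$ and $f=(e^{s\Phi/\varepsilon}he^{-s\Phi/\varepsilon}-z)u$, with $\|u\|=1$ and $\|f\|\le\gamma$. The real part of $\langle u,f\rangle$ gives $\varepsilon^2\|u'\|^2+\int(1-\cos x)|u|^2=O(\varepsilon)$. Let $\theta$ be a periodic cutoff, equal to 1 near the wells and supported where $\Phi'=0$. Then $\|\theta u\|\to1$ and $(h-z)\theta u=\theta f+O(\gamma\sqrt\varepsilon)$. The spectral gap now gives $\|f\|\ge\gamma/4$. The same holds for the adjoint, and analytic continuation from imaginary $s$ gives (9).

Contour integration bounds $\|\Pi\|_*$, $\|h\Pi\|_*/\gamma$ and $\gamma\|\Pi^\perp h^{-1}\|_*$ by constants. Project cut-off Gaussians with $\Pi$ and orthonormalize them symmetrically. This gives a real basis $w_n(x)=w(x-2\pi n)$ of the band, with $w$ even. Using (9) with $\delta/2$ to sum the orthonormalization series, we get $\|e^{|\Phi|/\varepsilon}w\|\le C$.

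For products $w_n$ of these functions, and $Y$ acting on a bounded number of atoms, it follows that

$$
|\langle w_{n'},Yw_n\rangle|\le C\|Y\|_*\,\zeta^{\max_j|n_j'-n_j|},\qquad \zeta=e^{-(8-\delta)/\varepsilon}=O(tK^{-3/4}). \tag{10}
$$

In particular $\Pi h\Pi=-t(T+T^\dagger)+o(t)$, where $Tw_n=w_{n+1}$.

Next we eliminate the phonons. Let $H_L\le H$ be obtained by replacing each spring with

$$
W_j=\tfrac12\min\{(X_{j+1}-X_j-\mu)^2,L^2\}.
$$

Here $|\mu-\pi|\le1$, and $L\ge5\pi+1$ is a large constant. Put $H_0=\sum_j\Pi_j^\perp h_j$. For an interval $I$ of atoms let $\Pi_I=\prod_{j\in I}\Pi_j$ and $G_I=\Pi_I^\perp(\sum_{j\in I}\Pi_j^\perp h_j)^{-1}$. Diagonalizing the atoms that carry no weight and using (9) gives $\|G_I\|_*\le C/\gamma$.

Attach a formal coupling $s_j$ to each $W_j$. We construct an anti-Hermitian $S=\sum_\alpha s^\alpha S_\alpha$, over multi-indices with $|\alpha|\le r+1$ whose bonds form an interval. Let $I$ be the atoms of that interval. The coefficient of $s^\alpha$ in $e^S(H_0+\sum s_jW_j)e^{-S}$ is $Y_\alpha+[S_\alpha,H_0]$, where $Y_\alpha$ is a $W_j$ or is built from commutators of lower order. The choice $S_\alpha=G_IY_\alpha\Pi_I-\text{h.c.}$ leaves

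$$
Z_\alpha=\Pi_IY_\alpha\Pi_I+\Pi_I^\perp Y_\alpha\Pi_I^\perp .
$$

By induction, $\|S_\alpha\|_*\le C\gamma^{-|\alpha|}$ and $\|Z_\alpha\|_*\le C\gamma^{1-|\alpha|}$.

Now set $s_j=1$. Each local term overlaps a bounded number of others, and $\gamma^{-r-1}=o(t)$. Taylor's formula therefore gives, in operator norm,

$$
e^SH_Le^{-S}=H_0+\sum_j\Pi_jh_j\Pi_j+\sum_\alpha Z_\alpha+o(t)Q. \tag{11}
$$

By (10), the off-diagonal part of each $Z_\alpha$ in the lowest band is $o(t)$. Up to $o(t)Q$, the restriction of (11) to that band is thus

$$
H_{\rm eff}=U(d)-t\sum_j(T_j+T_j^\dagger),\qquad U=\sum_j\sum_{k=1}^{r+1}u_k(d_j,\dots,d_{j+k-1}). \tag{12}
$$

Here $|u_k|\le C\gamma^{1-k}$ and $u_1(d)=\frac12\min\{(2\pi d-\mu)^2,L^2\}+o(1)$.

We need one more property of $u_k$ for $k\ge2$. For a binary word $\omega$ of length $k-2$, put

$$
\Delta u(\omega)=u(1\omega1)+u(0\omega0)-u(0\omega1)-u(1\omega0).
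$$

We claim that

$$
\Delta u_k=4\pi^2K^{1-k}(1+o(1))+o(t). \tag{13}
$$

Up to $O(\gamma^{-k})$, $u_k$ is the diagonal element $z_k$ of the term $s_1\cdots s_k$. To compute it, work on $k$ bonds with $s_j^2=0$, and put $\Omega=e^{-S}w_n$. By (10), $\Omega$ is an eigenvector of $H_0+\sum s_jW_j$ up to errors $O(\zeta)$, which we omit. By the Hellmann-Feynman formula, $z_k$ is the top coefficient of $\langle\Omega,W_j\Omega\rangle$ at $s_j=0$, for any $j$. At $s_j=0$ the vector $\Omega$ is a product over the two sides of bond $j$.

Write $y_j=X_j-2\pi n_j$ and $\xi_j=2\pi d_j-\mu$. The coefficients of $\Omega$ have norm $O(\zeta)$ on $\{|y_j|>2\pi\}$. We may therefore cut off $y_j$ there and use $W_j=\frac12(\xi_j+y_{j+1}-y_j)^2$.

Let $\lambda_k$ be the top coefficient of the mean displacement of the last atom, for $k$ bonds. First-order perturbation theory and parity give $\lambda_1=-\chi\xi_1$, with the opposite displacement for the first atom. The polarizability $\chi=2\langle w,y\Pi^\perp h^{-1}yw\rangle$ has the harmonic value $(1+o(1))/K$.

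Cutting the last bond gives $z_k=-\xi_k\lambda_{k-1}$ plus terms independent of $d_k$. For $k\ge3$ we can cut the preceding bond instead. Then only $-y_{k-1}y_k$ contributes, and $z_k=-\chi\xi_k\lambda_{k-2}$. Comparing the two gives $\lambda_k=-\chi^k\xi_1$ and $\Delta z_k=4\pi^2\chi^{k-1}$, which proves (13).

We can now see why admissible configurations are selected. For each $\omega$, at least one of $0\omega0$ and $1\omega1$ is bad, because their sums differ by 2. Choose a bad one, $\tau\omega\tau$. Put $\bar\tau=1-\tau$, and let $J_k$ be the indicator of the chosen words. Every function on binary words satisfies

$$
u(i\omega i')=[u(i\omega\bar\tau)-u(\bar\tau\omega\bar\tau)]+u(\bar\tau\omega i')+\Delta u(\omega)\,J_k(i\omega i'). \tag{14}
$$

The first two terms each depend on only $k-1$ consecutive letters, so they can be moved into $u_{k-1}$. We do this for $k=r+1,\dots,2$. It changes $\Delta u_k$ by $O(\gamma^{-k})$ and so preserves (13). Windows containing a letter other than 0 or 1 produce errors $O(1/\gamma)$ per such letter.

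The final $u_1$ is continuous in $\mu$, and $u_1(1)-u_1(0)=2\pi(\pi-\mu)+o(1)$. We fix $\mu$ so that both values equal one number $u_*$. Every other letter then costs at least $u_*+c$.

Call a bad window *minimal* if it contains no shorter bad window. Since $m_k-m_{k-1}\in\{0,1\}$, a minimal bad window with $k\ge2$ is either $1\omega1$ with sum $m_k+2$, or $0\omega0$ with sum $m_k-1$. The word with both ends reversed in value is not bad, so $J_k=1$ on every such window. If $D$ counts the minimal bad windows of length at most $r$, we obtain

$$
U\ge u_*Q+cK^{1-r}D+\kappa t\sum_jJ_{r+1}-o(t)Q. \tag{15}
$$

For $D=0$ this is an equality up to $o(t)Q$, and the term with $J_{r+1}$ equals $\kappa't$ times the number of pairs $BB$. On admissible configurations, $H_{\rm eff}$ therefore acts as $u_*Q+t\mathcal H$.

The ground state of $\mathcal H$ is positive and invariant under rotation of the tiles. It thus defines a positive eigenvector on the admissible words $d$, with energy $E_{a,b}$. This is the unique ground state on those words, since exchanges connect them.

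For the upper bound on $E$, multiply this vector by a slowly varying function of $\sum n_j$, call the result $\psi_0$, and use $e^{-S}\psi_0$ as a trial state. By (11), its $H_L$ energy is $u_*Q+tE_{a,b}+o(t)Q$.

To restore the full springs, put $\Theta=\exp\{\pm[\Phi(X_{j+1})-\Phi(X_j)]/2\varepsilon\}$. The three-lines theorem gives $\|\Theta S_\alpha\Theta^{-1}\|\le\|S_\alpha\|_*$, and only boundedly many $S_\alpha$ fail to commute with $\Theta$. Hence $\Theta S\Theta^{-1}=S+O(1/\gamma)$ and

$$
\|\Theta e^{-S}\psi_0\|\le C\|\Theta\psi_0\|\le e^{C/\varepsilon}.
$$

The last step uses $d_j\in\{0,1\}$ and the decay of $w$, and its constant is independent of $L$. The expectation of $H-H_L$ is then at most $Qe^{-(cL-C)/\varepsilon}$, which is $o(t)Q$ for large $L$.

For the lower bound, let $\Psi$ be the true ground state, normalized by a slowly varying function of the center of mass. In $e^S\Psi$, measure each $\Pi_j$ and reset every excited atom to $w_0$. This gives a mixed state in the lowest band. Each local term of (11) other than $H_0$ is block diagonal, so its expectation changes by at most $C\sum_{j\in I}\langle\Pi_j^\perp\rangle$. The gap in $H_0$ absorbs this error.

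Let $\psi(d)^2$ be the law of $d$ in the resulting state, with $\psi\ge0$. By the Cauchy-Schwarz inequality, replacing that state by $\psi$ can only lower the hopping energy. Thus

$$
\langle H_L\rangle_\Psi\ge u_*Q+\frac\gamma2\sum_j\langle\Pi_j^\perp\rangle+cK^{1-r}\langle D\rangle+t\,\mathcal E(\psi)-o(t)Q, \tag{16}
$$

where $\mathcal E(\psi)=\sum_j\langle\psi,(\kappa J_{r+1}-T_j-T_j^\dagger)\psi\rangle\ge-2Q$.

Comparison with the upper bound shows that $\langle D\rangle$, $\sum\langle\Pi_j^\perp\rangle$ and $\langle H-H_L\rangle_\Psi$ are all $o(Q)$, and that

$$
\mathcal E(\psi)\le E_{a,b}+o(Q). \tag{17}
$$

Conjugation by $e^S$ changes a bounded local observable by $O(1/\gamma)$, and $w$ concentrates at the origin. So $\Psi$ and $\psi$ give the same limiting local statistics of bond lengths, averaged along the chain. The bound on $H-H_L$ extends this to the first two moments. In particular the mean of $d_j$, with letters other than 0 and 1 discarded, is $\nu+o(1)$.

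It suffices to treat fixed $Q,P$ and sequences with $Q\to\infty$. For fixed $Q,P$, (17) forces $\psi$ to converge to the admissible ground state. This gives (7). At $\kappa'=0$ that state is the Slater determinant of the $b$ lowest plane waves, which gives (i).

For $Q\to\infty$, cut the ring into blocks of $R$ atoms. Discard the hops of the $3r$ atoms at each end of a block. Discard also all hops that start or end with a bad window of length at most $r$ in the block. By Cauchy-Schwarz, this changes $\mathcal E$ by $O(Q/R)+o(Q)$.

A block without such windows extends to an admissible configuration, by closing its points $(j,n_j)$ under addition of $A$ and $-B$. Indeed, for $R>q$, any sequence of steps $+q_1$ and $-q_2$ between two of its atoms can be reordered to stay inside it. The closure therefore raises no $n_j$ in the block.

Condition on everything except the mobile atoms of one block. Its frozen ends contain fixed junctions, so the remaining hops are exchanges in a finite piece of the path. We obtain a nonnegative state of an open chain (6). Restoring any missing exchanges only lowers its energy.

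Average these states over blocks and tile positions, and let $K\to\infty$ and then $R\to\infty$. Every limit point is a translation-invariant state of the infinite chain (6). It has density $\rho$, because the mean of $d_j$ is $\nu$. Its energy per tile is at most $\limsup\mathcal E(\psi)/M$, and at least the minimum at that density, which is $\lim E_{a,b}/M$. Together with (16) and (17), this proves (7) and shows that the limit is a minimizer.

For $\kappa'=0$ the Jordan-Wigner energy is $-\pi^{-1}\int n(k)\cos k\,dk$, with $0\le n(k)\le1$. Its minimizer fills $|k|\le\pi\rho$. A state whose one-particle density matrix is a projection is the corresponding Fermi sea. This gives (8) and completes the proof. ∎

Equation (7) also describes the devil's staircase. On the scale $t$, the part between $p_1/q_1$ and $p_2/q_2$ becomes the magnetization curve of an XXZ chain with anisotropy $\kappa'/2$. By the Bethe-ansatz solution [14], this curve has an interior step only for $\kappa'>2$, at $\rho=1/2$. On this scale, the step at $p/q$ therefore opens at $t\simeq2\pi^2K^{1-q}$.

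We now turn to the hull function, for $\kappa'=0$ and in the limit (ii). The ring is translation invariant, so an origin must be chosen. We condition on atom 0 being a junction and put $\bar X_j=\langle X_j-X_0\rangle$. The number $b_m$ of $B$ tiles among $m$ consecutive tiles has mean $\rho m$ and, by (8), variance

$$
v(m)=\frac2{\pi^2}\sum_{k\ge1}\min(k,m)\frac{\sin^2\pi\rho k}{k^2}=\frac{\ln m}{\pi^2}+O(1). \tag{18}
$$

The last error is uniform for $\rho$ in compact subsets of $(0,1)$. Put $v_j=v(\lfloor j/\ell\rfloor)$ and $\sigma_j=\sqrt{v_j}/\ell$. With $\eta$ a standard Gaussian variable, define

$$
u(\theta;\sigma)=2\pi\,\mathbb E\Big\lfloor\frac\theta{2\pi}+\sigma\eta\Big\rfloor=\theta-\pi+2\sum_{k\ge1}e^{-2\pi^2k^2\sigma^2}\frac{\sin k\theta}{k}. \tag{19}
$$

**Theorem 2.** *For $j\ge2q^3$ and $v_j\ge1$, with an absolute constant $C$,*

$$
|\bar X_j-u(2\pi\nu j;\sigma_j)|\le C\,(v_j^{-1/2}+\ell^{-1}). \tag{20}
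$$

*Moreover, as $j\to\infty$,*

$$
\operatorname{Var}(X_j-X_0)\sim\frac4{\ell^2}\ln j. \tag{21}
$$

To prove this, take $c_0=(0,0)$. The point $(j,k)$ belongs to $\Lambda$ exactly when $y\le b_m$, where $m=x+y$ and $b_m$ is counted with a sign for negative $m$. With $s=k-\nu j$, Eqs. (4) and (5) give the exact relation

$$
\mathbb P(n_j\ge k)=\mathbb P(b_m-\rho m\ge\ell s),\qquad m=j/\ell+(q_1-q_2)s. \tag{22}
$$

For a Hermitian determinantal kernel, $b_m$ is distributed as a sum of independent Bernoulli variables [15]. For such a sum with variance $v$, the standardized distribution function differs from the Gaussian one at $x$ by at most $Cv^{-1/2}(1+|x|)^{-3}$ [16].

Put $s_0=j/(2q\ell)\ge q$. For $|s|\le s_0$ we have $|m-j/\ell|\le j/(2\ell)$. Equation (18) gives $0\le v(m+1)-v(m)\le2/(\pi^2m)$, so $|v(m)-v_j|\le1/2$. Hence

$$
|\mathbb P(n_j\ge k)-\mathbb P(\sigma_j\eta\ge s)|\le Cv_j^{-1/2}(1+|s|/\sigma_j)^{-3}. \tag{23}
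$$

For $|s|>s_0$ we have $|m|\le3q|s|$ and $v(|m|),v_j\le C\ln|s|$. The fourth moments then bound the same difference by $C\ln^2|s|/(\ell s)^4$.

Summing over $k$ gives (20). Summing with the weight $1+|s|$ shows that the variances of $n_j$ and $\lfloor\nu j+\sigma_j\eta\rfloor$ differ by $o(\sigma_j^2)$ as $j\to\infty$. This gives (21). ∎

The effective map follows. Write it as in Ref. [4],

$$
I_{j+1}=I_j+F_j,\qquad \bar X_{j+1}=\bar X_j+I_{j+1}, \tag{24}
$$

so that $F_j=\bar X_{j+1}-2\bar X_j+\bar X_{j-1}$ is $K$ times the $g$-function. Take $\nu$ to be the golden mean, or any number with bounded partial quotients, and let $r\to\infty$ after the limit (ii). Then $\ell\asymp q\to\infty$ and $\rho$ stays away from 0 and 1. The error in (20) tends to zero uniformly in $j\ge2q^3$.

Suppose first that $\ln j\ll\ell^2$, so that $\sigma_j\to0$. Then $\bar X_j$ approaches a well unless $\nu j$ is within $o(1)$ of an integer $k$. In that case the two neighbors approach the wells $k-1$ and $k$, while

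$$
\bar X_j=2\pi(k-1)+x+o(1),\qquad x=2\pi\,\mathbb P(\sigma_j\eta\le\nu j-k).
$$

Taking the second difference, we find that the atoms with mean positions between wells obey

$$
F_j=2(\pi-x)+o(1),\qquad x=\bar X_j\bmod2\pi. \tag{25}
$$

This is the sawtooth map, with slope $-2$. For $2q^3\le j\le4q^3$ the numbers $\nu j\bmod1$ are $O(1/\ell)$-dense and $\ell\sigma_j\to\infty$. The points therefore fill the whole branch $0<x<2\pi$.

If instead $\sigma_j\to\sigma>0$, the map is parametrized by the smooth hull function (19). For large $\sigma$ its first harmonic gives

$$
F_j=8\sin^2(\pi\nu)\,e^{-2\pi^2\sigma^2}\sin\bar X_j+O(e^{-4\pi^2\sigma^2}). \tag{26}
$$

This is a weak standard map, of the kind observed in Ref. [7]. It carries a Debye-Waller factor as in Ref. [4], but the bare strength $K$ is replaced by $8\sin^2\pi\nu$.

Let us compare these results with the squeezed state theory. There the substrate energy of an atom is $K(1-e^{-\hbar G_{jj}/2}\cos\bar X_j)$. A product of Gaussians centered in wells has energy $O(\varepsilon K)$ per atom. In the optimal squeezed state, all but a vanishing fraction of the atoms must therefore have $\bar X_j$ at a well and $\hbar G_{jj}\to0$. In our limit the self-consistent equations of Ref. [4] thus miss both the branch (25) and the growth (21).

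Our choice of origin also broadens a frozen classical pattern $n_j=\lfloor\nu j+\theta\rfloor$, since a junction fixes $\theta$ only to within $1/\ell$. The quantum width $\sigma_j$ exceeds this by the unbounded factor $\sqrt{v_j}$. Tunneling is far slower than the phonons here, as in the instanton glass of Ref. [6]. On the energy scale $t$, however, the ground state is a coherent liquid.

Our results are asymptotic in $K$, and give no error bound at the values $K=5$, $\hbar=0.2$ used in Ref. [4]. The limit $j\to\infty$ in (21) is taken last. We have not proved that the variance diverges at fixed finite $K$, nor excluded steps of width $o(t)$ in the staircase.

In conclusion, for a deep substrate we have replaced the trial wave function by the true ground state, with errors uniform in the length of the chain. This state is generically a Fermi sea of two tiles. Its counting statistics determine the fluctuations and the hull function, and show that the sawtooth map and the weak standard map are two limits of the single formula (19).
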